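# A Short Proof of the Characterization of Rotation Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Korpela, Lombardi and Saulle (2021) showed that rotation monotonicity is necessary for implementation in rotation programs. For efficient rules it is also sufficient when joined with their Property M, and so it characterizes the implementable efficient multi-valued rules. This paper gives a short, self-contained proof of these results and of their theorem on implementation in myopic stable sets. Sufficiency rests on a three-rule rights structure whose absorbing sets can be read off directly. Necessity rests on one set of states that agents cannot leave. The same argument shows that Property M is necessary in assignment problems.

## 1 Introduction

Three neighbors share a well that serves one household a day. They may agree to take turns, but the agreement lasts only if someone is always able and willing to move on to the next turn, and nobody is able and willing to move anywhere else. A planner who does not know their preferences must distribute rights so that this happens whatever the preferences are.

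Korpela, Lombardi and Saulle (2021), henceforth KLS, call this problem *implementation in rotation programs*. Their main result has two halves. *Rotation monotonicity* is necessary (their Theorem 2). For efficient rules, it is sufficient in combination with *Property M* (their Theorem 3). The halves meet when the rule is multi-valued (their Corollary 3).

Their sufficiency proof first treats implementation in myopic stable sets (their Theorem 1), with a five-rule construction and seven lemmas that describe the stable set as a union of three auxiliary sets. It then modifies the construction, reproves two of the lemmas, and extracts the rotation programs by a further case analysis. Their necessity proof follows improvement paths step by step, in two separate cases.

Two observations replace this work.

The first concerns design. Let every state be an outcome labeled by a preference profile, and let an agent who departs from the prescribed rotation choose the new label freely. She could always choose the true profile, and from there the correct rotation is at most one move away. Hence no absorbing set admits such a departure, and only the prescribed moves remain to be examined. This gives a single lemma, from which both sufficiency theorems follow in a few lines.

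The second concerns necessity. If an outcome falls in nobody's ranking, a change of preferences creates no new move from it. The part of an old rotation that agents can traverse without meeting a fall is therefore impossible to leave, and it must contain a new rotation.

Section 2 sets out the model. Sections 3 and 4 state the three theorems, numbered as in KLS. Section 5 gives a by-product for assignment problems. The proofs are in the Appendix and rely on no outside result.

### Related Literature

Theorems 1–3 and their conditions are due to KLS. The journal version of their work (Korpela, Lombardi and Saulle, 2024) speaks of implementation in ordered cycles. My comparisons and remarks on wording refer to the 2021 text, and I have not checked them against the journal version. I know of no proof by other authors.

Implementation via rights structures was developed by Koray and Yildiz (2018), who credit the notion to Sertel; see also Korpela, Lombardi and Vartiainen (2020). Using outcome–profile pairs as states, with rights to move into lower contour sets, is standard in that literature and echoes Maskin (1999). Rules 1 and 2 below adapt the first two rules of KLS. My change is to remove their unlabeled states and allow free relabeling.

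The myopic stable set is due to Demuynck, Herings, Saulle and Seel (2019), as is its description in finite environments. That description is reproved in Lemma 1 for completeness.

## 2 The Setup

The set $N$ of agents and the set $Z$ of outcomes are finite and nonempty. A *profile* $R=(R_i)_{i\in N}$ lists complete and transitive relations on $Z$, with strict parts $P_i$ and indifference parts $I_i$. Write $L_i(x,R)=\{y\in Z: xR_iy\}$. The domain $\mathcal R$ is a set of profiles, at each of which no two distinct outcomes are indifferent for all agents. Note that $\mathcal R$ is finite.

A *social choice rule* (SCR) $F$ selects a nonempty set $F(R)\subseteq Z$ for each $R\in\mathcal R$. It is *efficient* if no outcome in $F(R)$ is Pareto dominated at $R$. Efficiency will be used only in the form

$$x\in F(R)\text{ and } y\neq x\quad\Longrightarrow\quad xP_iy\ \text{ for some } i\in N. \tag{1}$$

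Indeed, if everyone weakly preferred $y$ to $x$, the domain assumption would make some preference strict, and $y$ would dominate $x$.

A *rights structure* $\Gamma=(S,h,\gamma)$ consists of a metric space $S$ of states, an outcome function $h:S\to Z$, and a family $\gamma(s,t)$ of nonempty coalitions for each pair of distinct states. It is *finite* if $S$ is finite.

There is a *move* from $s$ to $t$ at $R$ if some $K\in\gamma(s,t)$ has $h(t)P_ih(s)$ for all $i\in K$. A state is *reachable* from $s$ if zero or more moves lead to it. A set of states is *sealed* if no move leaves it; KLS call this deterrence of external deviations. An *absorbing set* is a nonempty sealed set whose states are all reachable from one another. An absorbing set equals the set of states reachable from any of its members, so distinct absorbing sets are disjoint.

## 3 Towards Implementation in Rotation Programs

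**Definition 1 (Myopic Stable Set).** A *myopic stable set* (MSS) at $(\Gamma,R)$ is a set $M\subseteq S$ that is minimal among the topologically closed, sealed sets with the following property: from every state outside $M$, one can reach states arbitrarily close to $M$.

Let $MSS(\Gamma,R)$ be the union of all such sets. Then $\Gamma$ *implements $F$ in MSS* if $h(MSS(\Gamma,R))=F(R)$ for every $R\in\mathcal R$.

The three conditions of KLS can be stated in a common language. Suppose that each $F(R)$ is the vertex set of a strongly connected directed graph $G_R$. For an ordered pair of profiles $(R,R')$ and an outcome $x\in F(R)$:

- $x$ *falls* if $L_i(x,R)\not\subseteq L_i(x,R')$ for some $i$;
- an arc $(x,y)$ of $G_R$ is *active* if $yP'_ix$ for some $i$;
- $W(x)$ is the set of outcomes obtained from $x$ by following zero or more active arcs;
- $x$ *escapes* if some outcome in $W(x)$ falls.

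If $F$ is efficient and $F(R)=F(R')$, then (1) makes every arc between distinct outcomes active. Thus, for efficient $F$,

$$F(R)=F(R')\quad\Longrightarrow\quad W(x)=F(R)\ \text{ for all }x\in F(R). \tag{2}$$

**Definition 2 (Indirect Monotonicity).** Let every $G_R$ be the complete directed graph. $F$ satisfies *indirect monotonicity* if, for every pair $(R,R')$, each outcome in $F(R)\setminus F(R')$ escapes.

**Theorem 1.** *If $F$ is efficient and satisfies indirect monotonicity, then some finite rights structure implements it in MSS.*

## 4 Rotation Programs

### 4.1 Implementation in Rotation Programs

**Definition 3 (Rotation Program).** A *rotation program* at $(\Gamma,R)$ is a list $s_1,\dots,s_m$ of states with distinct outcomes such that either

- $m=1$ and there is no move from $s_1$, or
- $m\ge2$ and from each $s_k$ there is a move to $s_{k+1}$ and to no other state, with indices taken modulo $m$.

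**Definition 4 (Implementation in Rotation Programs).** $\Gamma$ *implements $F$ in rotation programs* if it implements $F$ in MSS and, for every $R$, the set $MSS(\Gamma,R)$ is a disjoint union of rotation programs, each with outcome set $F(R)$.

### 4.2 Characterization Results

An *arrangement* of $F$ places the elements of each $F(R)$ around a circle. Write $x^+$ for the successor of $x$ on that circle, with $x^+=x$ if $F(R)=\{x\}$. Given an arrangement, $G_R$ is the graph with arcs $(x,x^+)$.

**Definition 5 (Rotation Monotonicity).** An arrangement satisfies *rotation monotonicity* if the following holds for every pair $(R,R')$. If some $x\in F(R)$ does not escape, then either $F(R')=F(R)$ or $F(R')=\{a\}$ for some $a\in F(R)$. The SCR satisfies the condition if some arrangement does.

**Theorem 2 (Necessity).** *Every SCR that is implementable in rotation programs, by a finite or infinite rights structure, satisfies rotation monotonicity.*

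**Definition 6 (Property M).** An arrangement satisfies *Property M* if the following holds for every pair $(R,R')$ with $F(R')=\{a\}\subsetneq F(R)$. If $x\in F(R)\setminus\{a\}$ does not escape, then

$$a\in W(x)\qquad\text{and}\qquad L_i(a,R)\cup\{a^+\}\subseteq L_i(a,R')\ \text{ for all } i\in N.$$

The inclusions say exactly that $a$ does not fall and that the arc $(a,a^+)$ is inactive. KLS list separately the case in which every $x\ne a$ escapes, where the requirement above is vacuous.

**Theorem 3 (Sufficiency).** *Let $F$ be efficient. If one arrangement satisfies both rotation monotonicity and Property M, then some finite rights structure implements $F$ in rotation programs.*

Property M is vacuous when $F$ never selects a single outcome, so Theorems 2 and 3 give the characterization.

**Corollary 1.** *An efficient SCR with $\#F(R)>1$ for all $R$ is implementable in rotation programs if and only if it satisfies rotation monotonicity.*

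**Remark (the printed definitions).** In two places the displayed definitions of KLS differ from what their proofs use. I follow the proofs.

First, their definition of a rotation program prints the preference between consecutive states in reverse. Their proofs use the direction in Definition 3, and count a single state without moves as a program.

Second, their display for rotation monotonicity asks for at least one step along the circle, and asks that the agent who takes the last step also have the preference reversal. This is a shift of index. In their necessity proof, the last step is the one to the outcome that witnesses the reversal, which gives escape as defined here. The printed requirement implies escape, so Theorem 3 also holds under the printed forms of both conditions. Theorem 2 needs the reading adopted here, as the next example shows.

**Example 1.** Two agents rank four outcomes as follows, best first.

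| | Agent 1 | Agent 2 | $F$ |
|---|---|---|---|
| $R$ | $a,b,c,d$ | $b,a,c,d$ | $\{a,b\}$ |
| $R'$ | $c,d,a,b$ | $d,c,a,b$ | $\{c,d\}$ |

Take $S=Z$ with the identity outcome function. Each agent may move within $\{a,b\}$ and within $\{c,d\}$, while a move between the pairs needs both agents. The only absorbing set is the cycle $\{a,b\}$ at $R$ and the cycle $\{c,d\}$ at $R'$. So $F$ is implemented in rotation programs, by Lemma 1 below. Nobody prefers $b$ to $a$ at $R'$, so no step from $a$ along the circle of $F(R)$ is possible. The outcome $a$ escapes in zero steps, because it falls.

## 5 Assignment Problems

Say that $\mathcal R$ has *fixed indifferences* if $I_i=I'_i$ for all $R,R'\in\mathcal R$ and all $i$. Every domain of strict preferences has this property. So do the job assignment and marriage domains of KLS, where an agent is indifferent between two allocations exactly when they give her the same job or partner. On such domains, the sufficient conditions of KLS are exact even if $F$ is sometimes single-valued.

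**Theorem 4.** *Let $\mathcal R$ have fixed indifferences and let $F$ be efficient. Then $F$ is implementable in rotation programs if and only if one arrangement satisfies both rotation monotonicity and Property M.*

## 6 Concluding Remarks

One construction serves both notions of implementation, and it gives rights only to individuals. The planner chooses only the graph on each $F(R)$: complete for myopic stable sets, circular for rotation programs. The construction is analyzed once, using efficiency alone. The monotonicity conditions enter only at the last step, to identify the outcomes of the absorbing sets.

## Appendix: Proofs

**Lemma 1.** *Fix $\Gamma$ and a profile.*

*(a) Every finite nonempty sealed set meets every MSS.*

*(b) If $S$ is finite, the union of the absorbing sets is the unique MSS.*

**Proof.** Let $M$ have the properties in Definition 1, except possibly minimality.

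(a) From a state of a finite sealed set $B$, only states of $B$ are reachable. These finitely many states come arbitrarily close to the closed set $M$, so one of them lies in $M$.

(b) By the argument for (a), $M$ meets every absorbing set. Being sealed, $M$ contains their union $U$. Conversely, $U$ is closed and sealed. It can also be reached from any state $s$, because the states reachable from $s$ form a sealed set, and a minimal nonempty sealed subset of it is absorbing. So $U$ is the least set with the required properties. ∎

### The rights structure

Let $F$ be efficient, and let strongly connected graphs $G_R$ be given. Set $S=Z\times\mathcal R$, with the discrete metric, and $h(x,R)=x$. Call $R$ the *label* of the state $(x,R)$. Only single agents have rights. Agent $i$ is entitled to go from $(x,R)$ to another state $(y,\tilde R)$ exactly when one of the following holds.

**Rule 1.** $\tilde R=R$ and $(x,y)$ is an arc of $G_R$.

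**Rule 2.** $y\in L_i(x,R)$.

**Rule 3.** $x\notin F(R)$.

Rules 2 and 3 place no restriction on the new label.

A *trap* for $(R,R')$ is a nonempty set $T\subseteq F(R)$ such that no outcome in $T$ falls and $W(x)=T$ for all $x\in T$. In particular, no outcome in a trap escapes.

**Lemma 2.** *Let the true profile be $R'$. The set $C=F(R')\times\{R'\}$ is absorbing. Every absorbing set is of one of two types:*

*(i) a single state whose outcome is the only element of $F(R')$;*

*(ii) a set $T\times\{R\}$, where $T$ is a trap for $(R,R')$, whose moves are exactly those along the active arcs of $G_R$ that start in $T$.*

**Proof.** Suppose that $x\in F(R)$ does not fall. At $(x,R)$, Rule 3 does not apply, and Rule 2 offers agent $i$ only outcomes in $L_i(x,R)\subseteq L_i(x,R')$. Hence:

> $(*)$ If $x\in F(R)$ does not fall, the moves from $(x,R)$ lead exactly to the states $(y,R)$ with $(x,y)$ active.

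When $R=R'$, nothing falls. So $(*)$ and (2) show that $C$ is absorbing and of type (ii).

Let $A\neq C$ be another absorbing set. By (1) and Rule 3, every state labeled $R'$ that is not in $C$ has a move into $C$. Since $A$ is sealed and disjoint from $C$, it contains no state labeled $R'$. It follows that *Rules 2 and 3 give no move from any state of $A$*: an agent with such a move could go to the same outcome with label $R'$, and so leave $A$.

Suppose that some $(x,R)\in A$ has $x\notin F(R)$. As Rule 3 gives no move, nobody strictly prefers any outcome to $x$ at $R'$. Then $A=\{(x,R)\}$, and (1) gives $F(R')=\{x\}$. This is type (i).

Otherwise every $(x,R)\in A$ has $x\in F(R)$, and $x$ does not fall because Rule 2 gives no move. So $(*)$ applies throughout $A$. Since $A$ is the set of states reachable from any of its members, $A=W(x)\times\{R\}$ for every $(x,R)\in A$. This is type (ii). ∎

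### The theorems

**Proof of Theorem 1.** Use the rights structure above with complete graphs, and fix the true profile $R'$. Outcomes in a trap do not escape, so they belong to $F(R')$ by indirect monotonicity. By Lemma 2, every absorbing set therefore has its outcomes in $F(R')$, and $C$ yields all of $F(R')$. Lemma 1(b) completes the proof. ∎

**Proof of Theorem 2.** Let $\Gamma$ be any rights structure that implements $F$ in rotation programs. For each $R$, choose a rotation program $C_R$ at $R$ with $h(C_R)=F(R)$, and arrange $F(R)$ in its order. Fix $(R,R')$ and an outcome $x\in F(R)$ that does not escape. Put

$$B=\{s\in C_R: h(s)\in W(x)\}.$$

The set $B$ is sealed at $R'$. To see this, let a coalition $K$ move from $s\in B$ to $t$ at $R'$. Since $h(s)$ does not fall, $h(t)P'_ih(s)$ implies $h(t)P_ih(s)$ for each $i\in K$. The move is thus also a move at $R$, and so

$$\text{every move at $R'$ from a state of $B$ leads to its successor in } C_R. \tag{3}$$

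The members of $K$ make the arc $(h(s),h(t))$ active, so $t\in B$.

An MSS exists at $R'$ because $F(R')\ne\emptyset$. By Lemma 1(a), $B$ meets $MSS(\Gamma,R')$. Being sealed, $B$ contains a whole rotation program $D$ at $R'$ with $h(D)=F(R')$.

If $D$ is a single state, then $F(R')$ consists of one element of $F(R)$. Otherwise, every state of $D$ has a move within $D$. By (3), $D$ then contains the $C_R$-successor of each of its states. Hence $D=C_R$ and $F(R')=F(R)$. ∎

**Proof of Theorem 3.** Use the rights structure of Lemma 2 with the circles of the given arrangement, and fix the true profile $R'$. By Lemma 1(b), it suffices to show that every absorbing set is a rotation program with outcome set $F(R')$. This is immediate for type (i). Consider a set $T\times\{R\}$ of type (ii).

If $T$ has one element, there is no move. If it has more, then $W(x)=T$ forces $(x,x^+)$ to be active and $x^+\in T$ for every $x\in T$, so the moves run around the whole circle. In both cases $T\times\{R\}$ is a rotation program.

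It remains to show that $T=F(R')$. If $F(R)=F(R')$, this is (2). If not, rotation monotonicity gives $F(R')=\{a\}\subsetneq F(R)$, since outcomes in $T$ do not escape. Suppose that $T$ contains some $x\neq a$. Property M then gives $a\in W(x)=T$ and $W(a)=\{a\}$. But $a\in T$ implies $W(a)=T$, which contains $x$. This contradiction shows that $T=\{a\}=F(R')$. ∎

**Proof of Theorem 4.** Sufficiency is Theorem 3. For necessity, take the arrangement from the proof of Theorem 2, which satisfies rotation monotonicity. Let $F(R')=\{a\}\subsetneq F(R)$, and suppose that $x\in F(R)\setminus\{a\}$ does not escape. The program $D\subseteq B$ found in that proof is then a single state $s$ with $h(s)=a$. Thus $a\in W(x)$, and $a$ does not fall.

At $R$, some coalition moves from $s$ to its successor. At $R'$, there is no move from $s$. So some member $i$ of that coalition has $a^+P_ia$ and $aR'_ia^+$. Fixed indifferences give $aP'_ia^+$, so $a^+$ falls. Therefore $a^+\notin W(x)$, and the arc $(a,a^+)$ is inactive. This is Property M. ∎

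## References

Demuynck, T., P. J.-J. Herings, R. D. Saulle and C. Seel (2019). The myopic stable set for social environments. *Econometrica* 87, 111–138.

Koray, S. and K. Yildiz (2018). Implementation via rights structures. *Journal of Economic Theory* 176, 479–502.

Korpela, V., M. Lombardi and R. D. Saulle (2021). An implementation approach to rotation programs. arXiv:2105.14560.

Korpela, V., M. Lombardi and R. D. Saulle (2024). Designing rotation programs: Limits and possibilities. *Games and Economic Behavior* 143, 77–102.

Korpela, V., M. Lombardi and H. Vartiainen (2020). Do coalitions matter in designing institutions? *Journal of Economic Theory* 185, 104953.

Maskin, E. (1999). Nash equilibrium and welfare optimality. *Review of Economic Studies* 66, 23–38.
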